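# Uniform error bounds of optimal order in the Knudsen number for the low-rank projector-splitting integrator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a priori error bounds for the fixed-rank projector-splitting integrator applied to the linear Boltzmann equation in diffusive scaling. Suppose the rank is at least the dimension of the velocity polynomials of degree ≤ m. For prepared data with a generic initial density, the error is at most C(h + Δx² + ε^{m+1}). The constant is independent of the Knudsen number ε, the time step h, the mesh size Δx and the rank, and the exponent m+1 is optimal. We make no assumption on the computed bases or on the normal component of the vector field. We also treat unprepared data. For the CNIE scheme of Ding, Einkemmer and Li, we prove the basis property they assumed and extend their result to all orders in ε.

## 1. Introduction

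Consider

$$\partial_tf=-\frac1\varepsilon\, v\cdot\nabla_xf+\frac{\sigma(x)}{\varepsilon^2}\big(\langle f\rangle-f\big),\tag{1}$$

where ⟨·⟩ is the velocity average. As ε→0, f tends to the solution ρ of a diffusion equation.

### Previous results

Ding, Einkemmer and Li [1, §§3.3–3.4] studied the projector-splitting integrator [2] for (1). One step of their Crank–Nicolson–implicit-Euler (CNIE) scheme, started from ρ+O(ε), is within O(ε) of an implicit Euler step for the diffusion equation. Their fully implicit variant allows arbitrary data, with an extra defect O(h²/Δx⁴). The proofs are formal, as the authors state, and keep h and Δx fixed.

Both results assume that at every step the *computed* velocity space contains 1 up to O(ε²) and each v_k up to O(ε) (their Assumption 1). Their Appendix B argues that this property propagates when σ=1, h≪Δx² and a determinant condition holds.

Later work established the limit ε→0, and in several cases energy stability, for other low-rank schemes. These include micro–macro and semi-Lagrangian schemes [3–5] and the Galerkin alternating projection (GAP) method [6].

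The general robust error bounds [6,7], which have higher-order successors [8], assume a Lipschitz vector field whose component normal to the low-rank manifold is small. For (1) the Lipschitz constant is of order ε⁻²+(εΔx)⁻¹, so these bounds are not uniform.

Uniform bounds are known for full-rank schemes [9], and the order ε^{m+1} is known for the fixed polynomial basis in one dimension [10]. I know of no earlier a priori bound, uniform in ε, h and Δx, for a dynamical low-rank integrator applied to (1).

### What is new

- Theorem 1 gives such a bound, to every order in ε and over the whole time interval. At the ranks N_m defined below, the low-rank error is within a constant factor of the best approximation error.
- Theorem 2 treats unprepared data under a condition on the initial basis only.
- Theorem 3 covers the CNIE scheme itself. The basis property assumed in [1] becomes a conclusion.

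The integrator uses no basis augmentation and no micro–macro decomposition. The results require smooth periodic data and a nondegeneracy condition on ρ, which we prove is generic. For CNIE, the step must be small and the constants depend on h and Δx.

Our linear energy estimates are in the spirit of [9,10]. The new part is the control of the moving bases in §§4–5.

## 2. Setting and results

### The equation

Let x∈𝕋^d and 0≤t≤t_*, and let σ be smooth with σ≥σ₀>0. Velocities are distributed according to a probability measure ν on the closed unit ball, with

$$\langle v\rangle=0,\qquad\langle v_iv_j\rangle=c_\nu\delta_{ij},\qquad c_\nu>0.$$

This includes the sphere, the slab, and quadrature rules with these moments.

We treat two spatial settings together.

- If Δx=0, then H_x=L²(𝕋^d) and D_k=∂_k.
- If 0<Δx≤1, then H_x is the discrete L² space on a uniform grid and D_k is the centred difference. Smooth functions are identified with their samples.

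The inner product and norm of H_x⊗L²(ν) are (·,·) and ‖·‖. The Sobolev norm of order s in x, built from the D_k, is ‖·‖_s. Put

$$T=\sum_kv_kD_k,\qquad \Pi g=\langle g\rangle,\qquad Q=I-\Pi,$$

$$A=-\varepsilon^{-1}T-\varepsilon^{-2}\sigma Q,\qquad L=c_\nu\sum_kD_k\sigma^{-1}D_k .$$

Throughout, ε,h∈(0,1] and t_n=nh≤t_*. Fix a smooth ρ⁰ independent of ε, and let ρ(t) solve the continuous equation ∂_tρ=Lρ with ρ(0)=ρ⁰. The full-rank implicit Euler solutions are

$$y^n=(I-hA)^{-n}y^0,\qquad \rho^n=(I-hL)^{-n}\rho^0 .$$

### The integrator

Let u=uⁿ∈X⊗L²(ν), where X=Xⁿ is an r-dimensional space of smooth functions. Write P_X and P_V for the orthogonal projections in x and v. One step of the **Euler splitting** is:

- **(L)** Solve w=u+hP_XAw. Choose an r-dimensional V=V^{n+1} with w∈X⊗V.
- **(S)** Set û=w−hP_XP_VAw.
- **(K)** Solve u^{n+1}=û+hP_VAu^{n+1}. Choose an r-dimensional space X^{n+1} of smooth functions with u^{n+1}∈X^{n+1}⊗V.

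If a rank drops below r, the basis may be completed arbitrarily. All our bounds hold for every completion.

Since P_Vw=w, we have û=P_Vu. Hence

$$u^{n+1}=P_V(u^n+hAu^{n+1}).\tag{2}$$

This treatment of the backward substep is known [11], and (2) is also GAP [6] with implicit Euler substeps.

The **CNIE scheme** of [1] keeps (K) and replaces the first two equations by

$$w=u+\tfrac h2P_XA(w+u),\qquad \hat u=w-\tfrac h2P_XP_VA(\hat u+w).\tag{3}$$

### The hypotheses

Let 𝒫_l⊂L²(ν) be the polynomials of degree ≤ l, and let N_l=dim 𝒫_l. Thus N₁=d+1. For the slab, S¹ and S² we have N_m=m+1, 2m+1 and (m+1)², respectively.

Let Π_l be the orthogonal projection onto 𝒫_l⊖𝒫_{l−1}, and let Q_l=I−Σ_{j<l}Π_j. Thus Π₀=Π, Q₀=I and Q₁=Q. Fix m≥1 and define

$$Y_0[\rho]=\rho,\qquad Y_l[\rho]=-\sigma^{-1}\Pi_lTY_{l-1}[\rho],\qquad Y[\rho]=\sum_{l=0}^m\varepsilon^lY_l[\rho].$$

These are the leading terms of the Hilbert expansion in each velocity degree.

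We call y⁰ **m-prepared** if

$$y^0=Y[\rho^0]+z,\qquad \|Q_lz\|_s\le C_s\varepsilon^{l+1}\quad(0\le l\le m,\ s\ge0).$$

We call ρ **m-nondegenerate** if, in the continuous setting, the map

$$\mathcal Y[\rho(t)]:\mathcal P_m\to L^2(\mathbb T^d),\qquad \varphi\mapsto\sum_{l\le m}\langle Y_l[\rho(t)]\,\varphi\rangle$$

is injective for every t∈[0,t_*]. By compactness it then has a uniform lower bound κ>0.

Each of these properties at level m implies the same property at lower levels. For m=1, nondegeneracy means that ∂₁ρ,…,∂_dρ are linearly independent, which is the determinant condition of [1, Appendix B]. For every m it holds for an open dense set of ρ⁰ (§7).

### The results

Unless stated otherwise, C and h₀ denote positive constants depending only on d, m, t_*, σ, c_ν, ρ⁰, κ and the constants in the hypotheses. They are independent of ε, h, Δx, n and r. The same convention applies to ≲.

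**Theorem 1.** Let ρ be m-nondegenerate, y⁰ be m-prepared, r≥N_m and Δx≤h₀. Let u⁰ have rank at most r and satisfy ‖u⁰−y⁰‖_{2m}≲ε^{m+1}. Then the Euler splitting has the following properties.

**(a)** For all ε,h∈(0,1],

$$\|u^n-y^n\|\le C(h+\varepsilon^{m+1}).$$

If f solves (1) with m-prepared data Y[ρ⁰]+z, and y⁰ is formed from the samples of ρ⁰ and z, then

$$\|u^n-f(t_n)\|\le C\,(h+\Delta x^2+\varepsilon^{m+1}).$$

**(b)** If r=N_m and h≤h₀, then ‖uⁿ−yⁿ‖≤Cε^{m+1}. Moreover, for n≥1,

$$\operatorname{dist}(\varphi,V^n)\le C\varepsilon^{m+1-l}\|\varphi\|\qquad(\varphi\in\mathcal P_l,\ l\le m).\tag{4}$$

**(c)** If m=1 and h≤h₀, then for every r≥d+1,

$$\|u^n-y^n\|\le C\big(\varepsilon^2+h\min(1,\varepsilon/\Delta x)^2\big).$$

**(d)** Suppose also that ρ is (m+1)-nondegenerate, y⁰ is (m+1)-prepared, and ε,h≤h₀. Then every g of rank less than N_{m+1} satisfies ‖yⁿ−g‖≥ε^{m+1}/C. In particular, if r=N_m<N_{m+1},

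$$\|u^n-y^n\|\le C\inf_{\operatorname{rank}g\le r}\|y^n-g\|.$$

Admissible choices of u⁰ include (I−Q_{m+1})y⁰ and the truncated SVD of y⁰ (see the end of §3).

**Theorem 2 (unprepared data).** Fix an r-dimensional space X⁰ of smooth functions and u⁰∈X⁰⊗L²(ν), both independent of ε. Let ρ⁰=⟨u⁰⟩. Suppose that ρ is 1-nondegenerate and that

$$P_{X^0}\partial_1\rho^0,\dots,P_{X^0}\partial_d\rho^0\ \text{ are linearly independent.}\tag{5}$$

If h, Δx and ε/h are at most h₀, then the Euler splitting satisfies, for n≥1,

$$\|u^n-\rho^n\|\le C\Big(\frac{\varepsilon}{\sqrt h}+\frac{\varepsilon^2}{h^2}+h\min(1,\varepsilon/\Delta x)\Big).$$

Here C and h₀ also depend on u⁰ and X⁰.

Condition (5) cannot be dropped, however large the rank (§7).

**Theorem 3 (CNIE).** Fix 0<Δx≤h₀. There is h₁>0, independent of the grid when r=N_m, with the following property. For every h≤h₁ and all sufficiently small ε, the CNIE steps are uniquely solvable up to time t_* in each of these situations.

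**(a)** Under the hypotheses of Theorem 1. In this case ‖uⁿ−yⁿ‖≤Cε^{m+1} and (4) holds.

**(b)** For the data of Theorem 2, with one initial step of the Euler splitting. In this case ‖uⁿ−ρⁿ‖≤Cε for n≥1, and (4) holds with m=1.

Here C and the threshold for ε may depend on h and Δx.

For m=1, (4) is the basis property assumed in [1].

## 3. Linear estimates

Write

$$\lambda=h/\varepsilon^2,\qquad \tau=\min(h,\varepsilon\sqrt h).$$

Note that min(h,ε²)≤τ. We repeatedly use the implication

$$(1+c\lambda)a_{j+1}\le a_j+\lambda b\ \text{ for all }j\quad\Longrightarrow\quad a_j\le\max(a_0,b/c).\tag{6}$$

Multiplication by v_k is symmetric and maps 𝒫_l into 𝒫_{l+1}. Hence Π_iv_kΠ_l=0 for |i−l|>1, and Q_lv_k=Q_lv_kQ_{l−1}. Also ΠT=ΠTQ.

### Sobolev norms

We normalize the norms by

$$(g,g')_s=(g,M_sg'),\qquad M_s=\sum_{j\le s}\beta_s^{2j}\Big(-\sum_kD_k^2\Big)^j .$$

Iterated commutators of the D_k with a smooth function are bounded uniformly in Δx. On a grid they are sums of shifts multiplied by difference quotients. Thus σ and σ⁻¹ are bounded in every ‖·‖_s, and (σg,g)_s≥(σ₀−Cβ_s)‖g‖_s².

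Fix β_s>0 so small that (σg,g)_s≥½σ₀‖g‖_s². Since T is skew for this inner product,

$$(Ag,g)_s\le-\tfrac12\sigma_0\varepsilon^{-2}\|Qg\|_s^2,\qquad (Lg,g)_s\le0,\tag{7}$$

$$(Tg,Q_lg)_s=(T\Pi_{l-1}g,Q_lg)_s\qquad(l\ge1).\tag{8}$$

The usual interpolation inequalities hold uniformly in Δx, by Fourier expansion.

On H^s⊗V, the operator P_VA is a skew-adjoint operator plus a bounded dissipative one. So (K) is uniquely solvable and preserves smoothness. The same argument applies to the full-rank equations. The L-steps are bounded coercive problems, so they too are uniquely solvable. By (2) and (7), the Euler splitting satisfies

$$\|u^n\|_s\le\|u^0\|_s .\tag{9}$$

**Lemma 4.** Suppose g^{j+1}−g^j=h(Ag^{j+1}+F^{j+1}). Then, with maxima over the time steps,

$$\|g^n\|_s\lesssim\|g^0\|_s+\max\big(\|\Pi F\|_s+\varepsilon\|QF\|_s\big),\tag{10}$$

$$\|Q_lg^n\|_s\lesssim\|Q_lg^0\|_s+\max\big(\varepsilon\|\Pi_{l-1}g\|_{s+1}+\varepsilon^2\|Q_lF\|_s\big)\qquad(l\ge1).\tag{11}$$

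The same bounds hold for g′=Ag+F. If g′=Ag, then also

$$\int_0^{t_*}\|Qg\|_s\,dt\lesssim\varepsilon^2\|g(0)\|_s+\varepsilon\int_0^{t_*}\|\Pi g\|_{s+1}\,dt.\tag{12}$$

*Proof.* Test with g^{j+1}. By (7) and Young's inequality,

$$\|g^{j+1}\|_s^2-\|g^j\|_s^2\le2h\|\Pi F^{j+1}\|_s\|g^{j+1}\|_s+Ch\varepsilon^2\|QF^{j+1}\|_s^2 .$$

Summing and taking the maximum gives (10). For (11), test with Q_lg^{j+1} and use (8) and (6).

In continuous time the first test gives (10) in the same way. The second gives

$$\tfrac{d}{dt}\|Q_lg\|_s+\tfrac12\sigma_0\varepsilon^{-2}\|Q_lg\|_s\lesssim\varepsilon^{-1}\|\Pi_{l-1}g\|_{s+1}+\|Q_lF\|_s ,$$

which yields (11) and, after integration, (12). ∎

### The reference solution

Define a graded norm and a moment map 𝒲[g]:𝒫_m→H_x by

$$[g]=\sum_{l=0}^m\varepsilon^{-l}\|Q_lg\|,\qquad \mathcal W[g]\varphi=\sum_{l=0}^m\varepsilon^{-l}\langle g\,\Pi_l\varphi\rangle .$$

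Then

$$\|\mathcal W[g]\|\le[g]\lesssim\|g\|+\varepsilon^{-m}\|Qg\|,\qquad \mathcal W[Y[\rho]]=\mathcal Y[\rho].$$

Write Yⁿ=Y[ρⁿ].

**Lemma 5.** Let y⁰ be m-prepared. For every s,

$$\|Q_ly^n\|_s\lesssim\varepsilon^l\quad(0\le l\le m+1),\qquad \|Q_lAy^n\|_s\lesssim\varepsilon^{l-1}\quad(1\le l\le m),\tag{13}$$

$$[y^n-Y^n]\lesssim\varepsilon,\qquad [Y^{n+1}-Y^n]\lesssim h.\tag{14}$$

If ρ is m-nondegenerate and h,Δx≤h₀, then

$$\|\mathcal W[Y^n]\varphi\|\ge\tfrac12\kappa\|\varphi\|\qquad(\varphi\in\mathcal P_m).\tag{15}$$

For f as in Theorem 1(a), ‖yⁿ−f(t_n)‖≲h+Δx².

*Proof.* By (7), all norms ‖ρⁿ‖_s are bounded. Since Y^{n+1}−Yⁿ=hY[Lρ^{n+1}], the second bound in (14) follows.

We have ΠAY[ρ]=Lρ. For 1≤l≤m, the terms of order ε^{l−2} in Π_lAY[ρ] cancel by the definition of Y_l. The component Q_{m+1}AY[ρ] is of order ε^{m−1}. Hence ‖Q_lAYⁿ‖_s≲ε^{l−1} for 1≤l≤m.

Therefore gⁿ=yⁿ−Yⁿ satisfies the hypothesis of Lemma 4 with Fⁿ=AYⁿ−Y[Lρⁿ], where ΠF=0 and ‖Q_lF‖_s≲ε^{l−1}. By (10), and then (11) with induction on l,

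$$\|Q_l(y^n-Y^n)\|_s\lesssim\varepsilon^{l+1}\qquad(0\le l\le m).$$

This gives (13) and the first bound in (14).

Stability (7) and consistency give ‖ρⁿ−ρ(t_n)‖_s≲h+Δx². Thus 𝒲[Yⁿ] is within O(h+Δx²) of the sampled map 𝒴[ρ(t_n)]. Uniform convergence of Riemann sums gives (15).

For the last claim let y(t)=e^{tA}y⁰. By (13) and ΠT=ΠTQ, we have ‖Ay⁰‖_s≲1. So ‖y′‖_s≲1 and ‖y″(0)‖≲ε⁻².

Applying (12) to y′ gives ∫‖Qy′‖₂≲ε, and therefore ∫‖Πy″‖₁≲1. Applying (12) to y″ gives ∫‖Qy″‖≲1. By contractivity,

$$\|y^n-y(t_n)\|\le h\int_0^{t_*}\|y''\|\,dt\lesssim h.$$

Finally, Lemma 4 gives ‖f‖_s≲1 and ‖Qf‖_s≲ε in the continuous norms. By Taylor's formula and Sobolev embedding, the samples of f solve g′=Ag+F with ‖ΠF‖+ε‖QF‖≲Δx² and ‖g(0)−y⁰‖≲Δx². Now apply (10) to g−y. ∎

*Remark (SVD initialization).* Let u⁰=P_Vy⁰ be a best approximation of rank r≥N_m. Then ‖(I−P_V)y⁰‖≤‖Q_{m+1}y⁰‖. So g=(I−P_V)(I−Q_{m+1})y⁰ satisfies ‖g‖≲ε^{m+1}.

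The function g lies in (ran 𝒲[y⁰])⊗L²(ν). For small ε, (13)–(15) show that ‖·‖_{2m}≲‖·‖ on this space. Hence ‖u⁰−y⁰‖_{2m}≲ε^{m+1}. For ε bounded below, this bound is trivial.

## 4. The substeps

Write P^⊥=I−P_V and eⁿ=uⁿ−yⁿ. Let ε^{m+1}≤η≤ε. We call V **η-adapted** if

$$\|P^\perp\Pi_l\|\lesssim\eta\,\varepsilon^{-l}\qquad(0\le l\le m).$$

Constants in the consequences of this property depend on the implied constant here. For an η-adapted V,

$$\|P^\perp g\|\lesssim\eta[g]+\|Q_{m+1}g\|,\qquad \|P^\perp v_kg\|\lesssim\frac\eta\varepsilon[g].\tag{16}$$

The second bound follows from the first, since [v_kg]≲[g]/ε and ‖Q_{m+1}v_kg‖≤‖Q_mg‖≤ε^m[g].

For g∈H_x⊗V we have P^⊥Qg=−P^⊥Πg. Therefore

$$P^\perp Ag=-\varepsilon^{-1}\sum_kP^\perp v_kD_kg+\varepsilon^{-2}\sigma P^\perp\Pi g\qquad(g\in H_x\otimes V).\tag{17}$$

**Lemma 6 (angles).** Assume (15). Let w∈H_x⊗V satisfy [w−Yⁿ]≤κ/4 and ‖Q_{m+1}w‖≲η. Then V is η-adapted. The first condition may be replaced by any uniform positive lower bound for 𝒲[w].

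*Proof.* The map 𝒲[w] is bounded below, so its adjoint has a bounded right inverse. Given φ∈ran Π_l, choose ξ∈H_x with 𝒲[w]^*ξ=φ and ‖ξ‖≲‖φ‖. Pairing in x gives

$$(\xi,w)_x=\varepsilon^l\varphi+(\xi,Q_{m+1}w)_x .$$

The left side belongs to V. Hence ‖P^⊥φ‖≲ε^{−l}η‖φ‖. ∎

**Lemma 7 (L-step).** Let u∈X⊗L²(ν) and e=u−yⁿ. Suppose that

$$\|Qe\|_1\le\varepsilon,\qquad b\ge\varepsilon^{m+1}+\|Qe\|+\varepsilon\|e\|_1 .$$

Let μ∈[ε,1]. If μ<1, assume

$$\|D_k\xi\|\lesssim(\mu/\varepsilon)\|\xi\|\qquad(\xi\in X).\tag{18}$$

Then for either L-step, the increment δ=w−u satisfies

$$\|\delta\|\lesssim h+\min(\lambda,\sqrt\lambda)\,b,\qquad \|Q_l\delta\|\lesssim\tau\mu^{l-1}+b\quad(1\le l\le m+1).$$

The constants do not depend on b.

*Proof.* The increment solves δ−h′P_XAδ=hP_XAu, where h′=h or h′=h/2. By (13) and the hypotheses,

$$\|\Pi Au\|\lesssim1,\qquad \|Q_lAu\|\lesssim\varepsilon^{l-1}+b/\varepsilon^2\quad(1\le l\le m+1).$$

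For l=m+1 we used ‖Q_mAyⁿ‖≲ε^{m−1}≤b/ε².

Testing with δ gives ‖δ‖≤h‖Au‖≲h+λb. Keeping the dissipation and using Young's inequality also gives

$$\|\delta\|^2+\lambda\|Q\delta\|^2\lesssim h^2+\lambda b^2 .$$

This proves the bound on ‖δ‖. It also gives ‖Qδ‖≲τ+b, on considering λ≤1 and λ≥1 separately. If μ=1 we are done.

If μ<1, test with Q_lδ∈X⊗L²(ν) for l≥2. By (8) and (18),

$$(1+\lambda)\|Q_l\delta\|\lesssim h\varepsilon^{l-1}+\lambda b+\lambda\mu\|Q_{l-1}\delta\|.$$

Since h/(1+λ)≤τ and ε≤μ, induction on l finishes the proof. ∎

Define the residual

$$R^{j+1}=P^\perp\big(Au^{j+1}+u^j/h\big),\qquad V=V^{j+1}.$$

Then (2) becomes

$$u^{j+1}-u^j=h(Au^{j+1}-R^{j+1}),\qquad e^{j+1}-e^j=h(Ae^{j+1}-R^{j+1}).\tag{19}$$

**Lemma 8 (K-steps).** Suppose that for 0≤j≤n the relation (2) holds, V^{j+1} is η-adapted, and

$$\|(I-P_{V^{j+1}})u^j\|\lesssim\lambda\eta.\tag{20}$$

Suppose also that ‖e⁰‖₂≲η/ε and ‖Qe⁰‖₁≲η. Then for 1≤j≤n+1,

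$$\|e^j\|_2\lesssim\frac\eta\varepsilon,\qquad \|Qe^j\|_1\lesssim\eta,\qquad \|R^j\|\lesssim\frac\eta{\varepsilon^2},\qquad \|e^j\|\lesssim\|e^0\|+\eta+\frac{\eta^2}{\varepsilon^2}.$$

*Proof.* Write e, e⁺, R for e^j, e^{j+1}, R^{j+1}, and similarly for u and y. Apply (17) to u⁺=y⁺+e⁺. By (13), (16) and (20),

$$\|R\|\lesssim\eta/\varepsilon^2+\|e^+\|_1/\varepsilon.\tag{21}$$

The residual is orthogonal to H_x⊗V, which contains M_su⁺. All derivatives can therefore be placed on the reference solution:

$$|(R,e^+)_s|=|(R,P^\perp M_sy^+)|\lesssim\eta\|R\|.\tag{22}$$

Testing (19) with e⁺ in (·,·)₂ gives

$$\|e^+\|_2^2-\|e\|_2^2\le Ch\big(\eta^2/\varepsilon^2+(\eta/\varepsilon)\|e^+\|_2\big).$$

Summing and taking the maximum yields ‖e^j‖₂≲η/ε. Then (21) gives ‖R‖≲η/ε². Since R=P^⊥R, adaptedness also gives

$$\|\Pi_lR\|\lesssim\eta^2\varepsilon^{-l-2}\qquad(l\le m).\tag{23}$$

By (22) and (23),

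$$|(R,Qe^+)_1|\lesssim\eta\|R\|+\|\Pi R\|\,\|e^+\|_2\lesssim\eta^2/\varepsilon^2 .$$

Testing (19) with Qe⁺ in (·,·)₁ therefore gives

$$(1+\sigma_0\lambda)\|Qe^+\|_1^2\le\|Qe\|_1^2+C\lambda\eta\|Qe^+\|_1+C\lambda\eta^2 .$$

Young's inequality and (6) yield ‖Qe^j‖₁≲η.

Finally let E=Π₀+Π₁. The sequence Ee^j satisfies the implicit Euler recursion for EAE with source −ε⁻¹Π₁TQ₂e⁺−ER. On the range of E, the operator EAE satisfies (7), so (10) applies. With (23) it gives

$$\|Ee^j\|\lesssim\|e^0\|+\max\big(\|\Pi R\|+\|Qe\|_1+\varepsilon\|\Pi_1R\|\big)\lesssim\|e^0\|+\eta+\eta^2/\varepsilon^2 .$$

The remaining part satisfies ‖(I−E)e^j‖≤‖Qe^j‖≲η. ∎

## 5. The bases stay adapted

Lemmas 6 and 7 show that a small error gives an adapted basis. Lemma 8 shows that adapted bases give a small error. Simply alternating these statements would lose a constant factor at every step. Step 4 below prevents this loss: it shows that the residual is almost orthogonal to the high velocity modes of the numerical solution.

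**Proposition 9.** Let ρ be m-nondegenerate, y⁰ be m-prepared, r≥N_m and Δx≤h₀. Let μ∈[ε,1] satisfy one of the following:

- μ=1;
- μ=ε/Δx;
- μ=ε and r=N_m.

Choose η and define θ by

$$\eta\ge\varepsilon^{m+1}+\tau\mu^m,\qquad \theta=\sqrt h+\varepsilon^{-m}(\eta+\tau\mu^{m-1}).$$

Suppose that

$$\|u^0\|_{2m}\lesssim1,\qquad \|e^0\|_2\lesssim\eta/\varepsilon,\qquad \|Qe^0\|_1\lesssim\eta,\qquad \|e^0\|\lesssim\theta\eta/\varepsilon.\tag{24}$$

There is a constant θ₀>0 such that, if θ≤θ₀, the spaces Vⁿ of the Euler splitting are uniformly η-adapted and

$$\|e^n\|\lesssim\|e^0\|+\eta+\eta^2/\varepsilon^2 .$$

*Proof.* Note that ε≤θ and η≤θε^m. We prove by induction that

$$\|Qe^j\|\le B\eta,\qquad \|e^j\|_1\le\eta/\varepsilon,\qquad \|Qe^j\|_1\le\varepsilon^m.\tag{25}$$

The constant B is fixed in Step 5, and θ₀ is chosen after B. Implied constants may depend on B, but not on j.

For j=0, (25) follows from (24) and ‖e‖₁²≲‖e‖‖e‖₂, provided B is large and θ is small.

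Assume (25) for all j≤n. Fix such a j and use the notation u, e, X, w, δ, V, u⁺, e⁺, R for the step from j to j+1.

**Step 1: V is adapted.** By (25), (13) and (14),

$$[u-Y^j]\lesssim\theta,\qquad [u]+[D_ku]\lesssim1,\qquad \|Q_{m+1}u\|\lesssim\eta.\tag{26}$$

We check (18) when μ<1. It is immediate if μ=ε/Δx.

Suppose instead that μ=ε and r=N_m. By (15) and (26), the map 𝒲[u]:𝒫_m→X has lower bound κ/4. It is onto because the dimensions agree. For ξ=𝒲[u]φ we obtain

$$\|D_k\xi\|=\|\mathcal W[D_ku]\varphi\|\le[D_ku]\,\|\varphi\|\lesssim\|\xi\|.\tag{27}$$

Thus Lemma 7 applies with b≲η and gives

$$\|\delta\|\lesssim h+\min(\lambda,\sqrt\lambda)\eta,\qquad \|Q_l\delta\|\lesssim\tau\mu^{l-1}+\eta\quad(1\le l\le m+1).\tag{28}$$

Since μ≥ε, it follows that [δ]≲θ and ‖Q_{m+1}δ‖≲η. Hence

$$[w-Y^j]\lesssim\theta,\qquad\|Q_{m+1}w\|\lesssim\eta.$$

For small θ, Lemma 6 shows that V is η-adapted.

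**Step 2: the bound (20).** If λ≥1, it follows from (16) and (26). So let λ<1, in which case τ=h.

Since P^⊥w=0, the L-step gives

$$P^\perp u=-hP^\perp P_XAw.\tag{29}$$

Let X′⊂X be a subspace on which ‖D_kξ‖≲Λ‖ξ‖. By duality, ‖P_{X′}D_k‖≲Λ. Apply P_{X′} to (29), use (17) for w, and write w=u+δ in the transport term. By (16) and (26),

$$\|P^\perp u\|\lesssim\|(I-P_{X'})u\|+\lambda\eta+\frac{h\Lambda}{\varepsilon}\sum_k\|P^\perp v_k\delta\|.\tag{30}$$

*Case μ<1.* Take X′=X and Λ=μ/ε. By (28), ‖δ‖≲h+η≲ε, and

$$\mu[v_k\delta]\lesssim\frac{\|\delta\|}\varepsilon+\sum_{l=2}^m\varepsilon^{-l}(\tau\mu^{l-1}+\eta)\lesssim1,\qquad \mu\|Q_m\delta\|\lesssim\eta .$$

The first bound in (16) now gives μ‖P^⊥v_kδ‖≲η. So (30) implies (20).

*Case μ=1.* Here X may contain arbitrarily rough functions, and we discard those. Put

$$\Lambda^{-1}=\varepsilon(h/\eta+\lambda).$$

Diagonalize the quadratic form ‖ξ‖²_{2m} on X with respect to ‖ξ‖². Let X′ be the span of the eigenvectors with eigenvalue at most Λ^{4m}. By interpolation, ‖D_kξ‖≲Λ‖ξ‖ on X′.

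Since ‖δ‖≲h+λη, the last term in (30) is ≲λη. For the first term, use (9), h≤η and η≥ε^{m+1}:

$$\|(I-P_{X'})u\|\le\Lambda^{-2m}\|u\|_{2m}\lesssim\varepsilon^{2m}(h/\eta+\lambda)=\lambda\big(\varepsilon^{2m+2}/\eta+\varepsilon^{2m}\big)\lesssim\lambda\eta .$$

This proves (20).

**Step 3: the last two bounds in (25).** Lemma 8 now applies up to index n+1. With (24) it gives ‖e⁺‖≲θη/ε and ‖e⁺‖₂≲η/ε. By interpolation and Lemma 8,

$$\|e^+\|_1\lesssim\sqrt\theta\,\eta/\varepsilon,\qquad \|Qe^+\|_1\lesssim\eta\le\theta\varepsilon^m.\tag{31}$$

For small θ, this proves the last two bounds in (25) at index n+1.

It also gives [u⁺−Y^{j+1}]≲θ. By (14) and Step 1,

$$[u^+-u]+[u^+-w]\lesssim\theta.\tag{32}$$

**Step 4: almost orthogonality.** We claim that

$$|(R,Q_{m+1}u^+)|\lesssim\theta\,\eta^2/\varepsilon^2.\tag{33}$$

Write Π_{≤m}=I−Q_{m+1} and ψ=P^⊥Π_{≤m}u. Since (R,u⁺)=0 and R=P^⊥R,

$$-(R,Q_{m+1}u^+)=(R,\psi)+\big(R,P^\perp\Pi_{\le m}(u^+-u)\big).$$

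By (16) and (32), the last term has modulus ≲ηθ‖R‖≲θη²/ε².

The function ψ belongs to X⊗V^⊥, and ‖ψ‖₁≲η by (16) and (26). Hence (29) gives (u,ψ)=−h(Aw,ψ). By the definition of R,

$$(R,\psi)=(Ag,\psi),\qquad g=u^+-w\in H_x\otimes V .$$

Apply (17) to g and move each D_k onto ψ:

$$(R,\psi)=\varepsilon^{-1}\sum_k(P^\perp v_kg,D_k\psi)+\varepsilon^{-2}(P^\perp\Pi g,\sigma\psi).$$

By (16) and (32), this has modulus ≲ε⁻²η[g]‖ψ‖₁≲θη²/ε². This proves (33).

**Step 5: the first bound in (25).** In this step C₀ denotes constants independent of B, and C_B denotes constants that may depend on B.

For 1≤l≤m, test the error equation in (19) with Π_le⁺. By (31) and (23),

$$(1+\sigma_0\lambda)\|\Pi_le^+\|\le\|\Pi_le\|+C_B\lambda\sqrt\theta\,\eta .$$

Next test the equation for u in (19) with Q_{m+1}u⁺. By (13) and the bound ‖Qe⁺‖₁≤ε^m from Step 3,

$$(h/\varepsilon)\|T\Pi_mu^+\|\le C_0h\varepsilon^{m-1}\le C_0\lambda\eta .$$

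Using (8), (33) and Young's inequality, we obtain

$$(1+\sigma_0\lambda)\|Q_{m+1}u^+\|^2\le\|Q_{m+1}u\|^2+\lambda(C_0+C_B\theta)\eta^2 .$$

Both recursions hold for every j≤n. By (24) and (13), their initial values satisfy ‖Π_le⁰‖,‖Q_{m+1}u⁰‖≤C₀η. So (6) gives

$$\|Qe^{n+1}\|\le\sum_{l=1}^m\|\Pi_le^{n+1}\|+\|Q_{m+1}u^{n+1}\|+\|Q_{m+1}y^{n+1}\|\le(C_0+C_B\sqrt\theta)\,\eta .$$

Choose B≥C₀+1, and then θ₀ so small that C_B√θ₀≤1 and all earlier smallness requirements hold. This closes the induction. The conclusions follow from Step 1 and Lemma 8. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

By (9), uⁿ and yⁿ are bounded. So (a)–(c) are trivial when ε is bounded below, and (a) is also trivial when h is bounded below. We may thus assume that ε and h are small. Since ‖e⁰‖_{2m}≲ε^{m+1}≤η≤θη/ε, condition (24) holds in each application below.

**(a)** Take μ=1 and η=ε^{m+1}+τ. Then θ=√h+ε+2τ/ε^m. If θ≤θ₀, Proposition 9 gives

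$$\|e^n\|\lesssim\eta+\eta^2/\varepsilon^2\lesssim\varepsilon^{m+1}+h,$$

because τ≤h and τ²/ε²≤h.

For m=1 we have θ≤3√h+ε, so this case always applies.

For m≥2 we use induction on m. If θ>θ₀ while ε and h are small, then ε^m≲τ≤h. The result at level m−1 then gives ‖eⁿ‖≲h+ε^m≲h.

The bound for uⁿ−f(t_n) follows from Lemma 5.

**(b)** Take μ=ε and η=2ε^{m+1}. This is admissible because τ≤ε, and θ≲√h+ε. Proposition 9 gives ‖eⁿ‖≲ε^{m+1}+ε^{2m}≲ε^{m+1}. Adaptedness gives (4).

**(c)** Take μ=min(1,ε/Δx) and η=ε²+τμ. Then θ≲√h+ε and η+η²/ε²≲ε²+hμ². Apply Proposition 9.

**(d)** Apply Lemma 5 at level m+1. For small ε, the map 𝒲[yⁿ] at that level has lower bound κ/4. Hence

$$\|\langle y^n\varphi\rangle\|\ge\tfrac14\kappa\,\varepsilon^{m+1}\|\varphi\|\qquad(\varphi\in\mathcal P_{m+1}).$$

If rank g<N_{m+1}, some unit φ∈𝒫_{m+1} satisfies ⟨gφ⟩=0. Therefore ‖yⁿ−g‖≥κε^{m+1}/4. Combining this with (b) gives the last assertion. ∎

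### Proof of Theorem 2

Take m=1 and

$$y^0=Y[\rho^0],\qquad \mu=\min(1,\varepsilon/\Delta x),\qquad \eta=\varepsilon^2/h+\tau\mu .$$

Then θ≲√h+ε/h is small, and λη≥1. We show that (24) holds at index 1.

Put X=X⁰. The vectors in (5) are orthogonal to the nonzero function ρ⁰∈X, so r≥d+1. For small Δx, convergence of Riemann sums shows that ‖D_kξ‖≲‖ξ‖ on X. It also shows that the vectors P_XD_kρ⁰ are uniformly independent.

The first L-step satisfies ‖w‖≤‖u⁰‖. Testing it with Q_lw gives

$$\|Q_lw\|\lesssim\varepsilon^2/h+\varepsilon\|Q_{l-1}w\|.$$

Hence ‖Qw‖≲ε and ‖Q₂w‖≲ε²/h≤η. Let σ_X=P_Xσ|_X. Applying Π and then Q to the L-step gives

$$\Pi w=\rho^0+O(h),\qquad \varepsilon^{-1}Qw=-\sigma_X^{-1}P_XT\rho^0+O(h+\varepsilon/h).$$

Thus 𝒲[w] is within O(h+ε/h) of the map

$$\alpha+\beta\cdot v\ \longmapsto\ \alpha\rho^0-c_\nu\sigma_X^{-1}P_X(\beta\cdot D\rho^0).$$

The two terms on the right are orthogonal for the weight σ, because (ρ⁰,D_kρ⁰)_x=0. So this map is uniformly bounded below. By Lemma 6, V¹ is η-adapted.

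Condition (20) holds at this step because λη≥1. Hence (21) and (22) hold. Also Πe⁰=0 and ‖e⁰‖₂≲1≤λη. Testing (19) with e¹ in (·,·)₂ gives

$$\|e^1\|_2^2+\lambda\|Qe^1\|_2^2\lesssim\lambda\eta\|Qe^1\|_2+\lambda\eta^2+(h\eta/\varepsilon)\|e^1\|_2 .$$

Therefore

$$\|e^1\|_2\lesssim\sqrt h\,\eta/\varepsilon,\qquad \|Qe^1\|_2\lesssim\eta.\tag{34}$$

Together with (9), this gives (24) at index 1. The proof of Proposition 9 uses only the properties (13)–(15) of the reference solution, so it can be started at this index. Since ‖yⁿ−ρⁿ‖≲ε and η≤ε,

$$\|u^n-\rho^n\|\lesssim\varepsilon+\sqrt h\,\eta/\varepsilon+\eta^2/\varepsilon^2 .$$

Substituting η/ε≤ε/h+√h μ finishes the proof. ∎

### Proof of Theorem 3

Let η=ε^{m+1}. In this proof O(·) refers to ε→0, with constants that may depend on h, Δx and the step number. There are finitely many steps, and all the norms ‖·‖_s are equivalent on the fixed grid.

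Suppose that at step j

$$\|e\|=O(\eta/\varepsilon),\qquad \|Qe\|=O(\eta).\tag{35}$$

We show that the next step exists, that V is η-adapted, that (35) holds for e⁺, and that ‖e⁺‖=O(‖e‖+η). This proves (a) by induction from j=0. It proves (b) by induction from j=1, since (34) implies (35) with m=1.

*L-step.* By (35), [u−Y^j]=O(ε). Let Λ≥1 satisfy ‖Tg‖≤Λ‖g‖ on X⊗L²(ν) and ‖D_kξ‖≤Λ‖ξ‖ on X. We may always take Λ=d/Δx.

If r=N_m, then [D_ku]≤C+O(ε), and (27) allows a choice of Λ independent of h and Δx.

Lemma 7 with μ=ε and b=O(η) gives

$$[\delta]\le C_\Lambda\sqrt h+O(\varepsilon),\qquad \|Q_{m+1}w\|=O(\eta).$$

Choose h₁≤h₀ with C_Λ√h₁≤κ/8 and h₁Λ²≤σ₀/4. For small ε, Lemma 6 shows that V is η-adapted. By (16), p=P^⊥u satisfies ‖p‖=O(η).

*S-step.* Put ζ=û−P_Vu∈X⊗V. Apply P_V to the first equation in (3) and add the second. This shows that the S-step is equivalent to

$$(2/h+P_XP_VA)\,\zeta=F,\qquad F=P_XP_VAp.\tag{36}$$

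Let γ=‖P^⊥1‖=O(η) and χ=P_V1/‖P_V1‖. For g∈X⊗V write g=g₀+g₁, where g₀=⟨gχ⟩χ. Then P_VQg=γ²g₀+g₁.

Test (36) with ζ₀ and with −ζ₁. For small ε, the skewness of T gives

$$h^{-1}\|\zeta_0\|\le\|F_0\|+\frac\Lambda\varepsilon\|\zeta_1\|,\qquad \frac{\sigma_0}{2\varepsilon^2}\|\zeta_1\|\le\|F\|+\frac\Lambda\varepsilon\|\zeta_0\| .$$

Since hΛ²≤σ₀/4, these inequalities imply ‖ζ‖=O(‖F₀‖+ε‖F‖). They hold for any right side in the finite-dimensional space X⊗V, so (36) is uniquely solvable.

It remains to bound F. Since P_Vp=0,

$$P_VAp=-\varepsilon^{-1}P_VTp+\varepsilon^{-2}\sigma P_V\Pi p,\qquad \|\Pi p\|\le\gamma\|p\|=O(\eta^2).$$

Thus ‖F‖=O(η/ε). Moreover ‖χ−1‖=O(η), so ‖P^⊥(v_kχ)‖=O(η/ε). It follows that ‖⟨p\,v_kχ⟩‖=O(η²/ε), and hence ‖F₀‖=O(η²/ε²)=O(η). We conclude that ‖ζ‖=O(η).

*K-step.* We have u⁺=P_V(u+ζ+hAu⁺), which is (2) started from u+ζ. Condition (20) holds because P^⊥(u+ζ)=p and λ≥1. Lemma 8, applied to this single step, gives (35) for e⁺ and ‖e⁺‖=O(‖e‖+η). ∎

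## 7. The role of the hypotheses

**Proposition 10.**

1. The solution ρ is 1-nondegenerate if and only if ∂₁ρ(t),…,∂_dρ(t) are linearly independent for every t∈[0,t_*].
2. If σ is constant, injectivity of 𝒴[ρ⁰] implies m-nondegeneracy for every t_*.
3. For any σ, m and t_*, the initial densities giving an m-nondegenerate ρ form an open dense subset of C^∞(𝕋^d).

*Proof.* For m=1,

$$\mathcal Y[\rho](\alpha+\beta\cdot v)=\alpha\rho-c_\nu\sigma^{-1}\beta\cdot\nabla\rho .$$

The two terms are orthogonal for the weight σ. This proves the first claim.

For constant σ, the map ρ↦𝒴[ρ]φ is a Fourier multiplier. The heat flow does not change the Fourier support of ρ. This proves the second claim.

In the third claim, openness follows from compactness of [0,t_*]. For density, take φ≠0 and let l be the largest index with Π_lφ≠0. Then ρ↦𝒴[ρ]φ is a differential operator with principal symbol

$$(-i/\sigma(x))^l\,\langle(v\cdot k)^l\,\Pi_l\varphi\rangle .$$

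At each x this is a nonzero polynomial in k, because the powers (v·k)^l span the homogeneous polynomials of degree l. So the operator has infinite rank.

The range of e^{tL} contains all eigenfunctions of L, and is therefore dense in C^∞. Hence B_{t,φ}g=𝒴[e^{tL}g]φ also has infinite rank.

The parameters (t,φ) with ‖φ‖=1 form a compact manifold with boundary, of dimension N_m. By compactness and lower semicontinuity of rank, there is a finite-dimensional space 𝓔⊂C^∞ on which every B_{t,φ} has rank at least N_m+1.

By the implicit function theorem, the set

$$\{(t,\varphi,g):\ g\in\mathcal E,\ B_{t,\varphi}(\rho^0+g)=0\}$$

lies locally in a C¹ manifold of dimension dim 𝓔−1. Its projection to 𝓔 has measure zero. So there are arbitrarily small g for which ρ⁰+g gives a nondegenerate solution. ∎

**Condition (5) cannot be dropped.** Let σ=1, and let ν be the uniform measure on the slab or on a sphere with d≥2. For any r, take

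$$u^0=\sum_{i\le r}X_i(x)V_i(v),$$

where the X_i are even and linearly independent, and so are the V_i.

On even spaces, P_XTP_X=0 and P_VTP_V=0. Thus the L-step gives w=(I+λQ)⁻¹u. This function again has rank r and is even in each variable, and it also solves (2). Hence

$$u^n=\Pi u^0+(1+\lambda)^{-n}Qu^0 .$$

The computed density never changes. This happens even for ρ⁰=2d+Σ_k cos x_k, which gives a 1-nondegenerate ρ. Similar symmetry obstructions are known for other tangent-space integrators [12].

**Why the uniform theorems use the explicit S-step.** Take the slab with σ=1, Δx=0, X=span(cos x, sin x) and V=𝒫₁. The eigenvalues z of P_XP_VA on X⊗V solve

$$\varepsilon^2z^2+z+c_\nu=0 .$$

For small ε both roots are negative. For these bases, the CNIE matrix in (36) is singular at h=−2/z, that is, at h≈2ε² and h≈2/c_ν. The Euler splitting has no such singular step sizes.
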